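\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}{Claim}[section]
\newcommand{\para}[1]{\medskip\noindent\textbf{\sffamily #1}\ }
\newcommand{\ssm}{$d$-\textsc{Skew-Symmetric Multicut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\polylog}{polylog}

\title{\bf Subexponential Parameterized Algorithms\\ via Containers for Skew-Symmetric Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ssm{} one deletes at most $k$ conjugate pairs of arcs from a skew-symmetric graph so that, in each of several given $d$-sets, some vertex is no longer strongly connected to its conjugate. Ramanujan and Saurabh solved this problem in time $O((4d)^kk^4|I|)$ on instances $I$. We show that, for all fixed $d$ and $\varepsilon>0$, it reduces in randomized time $2^{\varepsilon k}|I|^{O(1)}$ to bounded-width CNF formulas with $O(k)$ variables each. The reduction is unconditional. We obtain the following results.
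\begin{itemize}
\item With the subexponential $3$-SAT algorithms announced in 2026, \ssm{} can be solved in randomized time $2^{\varepsilon k}|I|^{O(1)}$ for every $\varepsilon>0$. So can \textsc{Almost 2-SAT} and \textsc{Odd Cycle Transversal}, where the best known base was $2.3146$, and \textsc{Deletion $q$-Horn Backdoor Set Detection}, where it was $12$.
\item Unconditionally, the problem has a randomized kernel of size $2^{O(\log^2k)}$, and a deterministic linear time algorithm with base less than $2d+4$.
\end{itemize}
\end{abstract}

\section{Introduction}

A skew-symmetric graph is a digraph with a symmetry $x\mapsto x'$ that pairs up the vertices, pairs up the arcs, and reverses the direction of every arc. The implication graph of a 2-CNF formula is the standard example. Flows in such graphs were studied by Tutte~\cite{Tutte} and by Goldberg and Karzanov~\cite{GK}. Ramanujan and Saurabh~\cite{RS} introduced the following cut problem.

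\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\ssm\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A skew-symmetric graph $D=(V,E)$, a family $\T$ of $d$-subsets of $V$, and an integer $k$.\\
\textbf{Question:} Is there a \emph{multicut} of at most $2k$ arcs, that is, a set $S=S'$ of arcs such that every $J\in\T$ has a vertex $v$ with $v$ and $v'$ in different strong components of $D-S$?
\end{minipage}}
\medskip

Their main theorem solves an instance $I$ in time $O((4d)^kk^4|I|)$, where $|I|=|V|+|E|+d|\T|$. We know of no later improvement for general $d$. The problem contains \textsc{Vertex Cover}, so the Exponential Time Hypothesis (ETH) would force an exponential dependence on $k$. Two recent manuscripts~\cite{OpenAI,Claude} announce that ETH is false. However, a faster SAT algorithm helps here only if instances can be described with very few Boolean variables. Our main result shows that $O(k)$ variables suffice. Throughout, $d$ is fixed and hidden constants depend only on $d$.

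\begin{theorem}\label{thm:main}
There are a constant $r_0$ and a randomized algorithm that, given an instance $I$ of \ssm{} and $r\ge r_0$, runs in time $2^{O(k/\log r)+\polylog k}|I|^{O(1)}$ and outputs a list of CNF formulas, each with $O(rk)$ variables and width at most $\max\{3,2d\}$. If $I$ is a \textsc{No} instance, all of them are unsatisfiable. Otherwise, with probability at least $2/3$, one of them is satisfiable.
\end{theorem}

We combine this with one of the following statements about formulas $\Phi$ with $n$ variables. The first is announced in~\cite{OpenAI,Claude}, and the second is the quantitative form used in~\cite{KPSXZ}.
\begin{enumerate}
\item[(S1)] $3$-SAT can be solved in time $2^{o(n)}|\Phi|^{O(1)}$.
\item[(S2)] For each fixed width, CNF-SAT can be solved in time $2^{O(n\log\log n/\sqrt{\log n})}|\Phi|^{O(1)}$.
\end{enumerate}
Only Theorem~\ref{thm:subexp} and its corollary depend on these statements.

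\begin{theorem}\label{thm:subexp}
Given \textup{(S1)}, for every $\varepsilon>0$, \ssm{} has a randomized algorithm without false positives that runs in time $O(2^{\varepsilon k}|I|^{O(1)})$. Given \textup{(S2)}, the running time is $2^{O(k/\log\log k)}|I|^{O(1)}$.
\end{theorem}

Conversely, such algorithms for \textsc{Vertex Cover} yield randomized $2^{\varepsilon n}$ time algorithms for $3$-SAT for every $\varepsilon>0$~\cite{IPZ}. So a hypothesis of this kind is necessary. Our method also gives a partial answer to the kernelization question of~\cite{RS}.

\begin{theorem}\label{thm:kernel}
\ssm{} has a randomized kernel of size $2^{O(\log^2k)}$, without false positives.
\end{theorem}

The dependence on $|I|$ in Theorem~\ref{thm:subexp} is polynomial, and we have not been able to make it linear. In linear time we prove the following more modest bound, which improves on~\cite{RS} for every $d\ge2$.

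\begin{theorem}\label{thm:linear}
\ssm{} can be solved deterministically in time $b^kk^{O(1)}|I|$, where $b=d+\sqrt{d^2+8d}<2d+4$.
\end{theorem}

\para{Overview of our algorithm.} Call a set $U=U'$ of arcs \emph{good} if it contains a multicut of at most $2k$ arcs. Goodness can be expressed by a formula with $O(|U|)$ variables. Our task is therefore to list few sets of size $O(k)$, one of which is good. The main tool is an algebraic container lemma, roughly the following.
\begin{quote}
Take a matrix with $O(k)$ columns whose entries are polynomials of bounded degree in $O(k)$ variables. There are $2^{\varepsilon k}$ sets of $O_\varepsilon(k)$ rows such that, for every value of the variables, one of these sets contains a row basis.
\end{quote}
To apply it, we describe an unknown optimal solution as the zero pattern of known polynomials. We then build a matrix whose row basis contains a third of the boundary arcs that we have not yet found, and repeat. The polynomials are built from a reference assignment, and they have few variables if that assignment violates few clauses inside the solution. A small good set gives a good reference assignment, which gives a smaller good set. Alternating the two steps brings the size down to $O(k)$.

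\para{Applications.} The reductions in~\cite{RS} carry Theorem~\ref{thm:subexp} over to several classical problems (Corollary~\ref{cor:apps}). The best bounds known to us were $2.3146^k|I|^{O(1)}$ for \textsc{Almost 2-SAT}, \textsc{Odd Cycle Transversal} and \textsc{Above Guarantee Vertex Cover}~\cite{LNRRS}, $1.977^k|I|^{O(1)}$ for \textsc{Edge Bipartization}~\cite{PPW}, and $12^kk^5|I|$ for \textsc{Deletion $q$-Horn Backdoor Set Detection}~\cite{RS}.

\para{Related results.} The closest work is by Kundu, Panolan, Saurabh, Xue and Zehavi~\cite{KPSXZ}, who reduce $d$-\textsc{Hitting Set}, \textsc{Cluster Editing} and other parameterized problems to small SAT instances. Koana, Kumabe and Nederlof~\cite{KKN} use containers in a similar way for set cover and Hamiltonicity.

We borrow several ideas. Detecting closest cuts by gammoid representations is due to Kratsch and Wahlstr\"om~\cite{KW}. Our container lemma combines Lov\'asz's exterior algebra argument~\cite{Lovasz}, the dimension count for zero patterns~\cite{RBG}, and the fingerprints of Kleitman and Winston~\cite{KlW}. The reference assignment is obtained by conditioning~\cite{BRS,RT}, followed by the rounding of~\cite{CKR} in the form used for 2-CNF formulas by Anand, Lee and Sharma~\cite{ALS}; see also~\cite{MT}.

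\para{Organization of the paper.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} develops the algebraic tools, and Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. The other theorems are proved in Section~\ref{sec:apps}.

\section{Preliminaries}\label{sec:prelim}

\para{Skew-symmetric graphs.} Parallel arcs are allowed. Every vertex or arc $x$ has a conjugate $x'\ne x$ with $x''=x$, and the conjugate of an arc from $u$ to $v$ goes from $v'$ to $u'$. A \emph{pair} is a set $\{e,e'\}$ of two conjugate arcs. We assume $2\le k\le|E|$.

We write $\delta^+(Z)$ for the set of arcs leaving a vertex set $Z$. The \emph{support} of $Z$ is $\supp Z=Z\cup Z'$. The set $Z$ is \emph{regular} if $Z\cap Z'=\emptyset$, and \emph{feasible} if in addition $\supp Z$ meets every $J\in\T$. It \emph{pays} for a pair if one of the two arcs leaves $Z$. Its \emph{cost} $c(Z)$ is the number of pairs it pays for.

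\begin{lemma}\label{lem:sets}
A set $S=S'$ of arcs is a multicut if and only if $\delta^+(Z)\subseteq S$ for some feasible $Z$.
\end{lemma}
\begin{proof}
If $\delta^+(Z)\subseteq S$, then no $v\in Z$ reaches $v'$ in $D-S$. Conversely, let $\pi$ number the strong components of $D-S$ in topological order, and put $Z=\{v:\pi(v)>\pi(v')\}$. This set is feasible. If $(u,v)$ is an arc of $D-S$ with $u\in Z$, then $\pi(v)\ge\pi(u)>\pi(u')\ge\pi(v')$, so $v\in Z$.
\end{proof}

For regular sets $W$ and $Z$, the \emph{composition} $W\lhd Z=W\cup(Z\setminus W')$ is regular and has support $\supp W\cup\supp Z$.

\begin{observation}\label{obs:comp}
If $W\lhd Z$ pays for a pair, then either $W$ pays for it, or $Z$ pays for it and it has no endpoint in $\supp W$.
\end{observation}
\begin{proof}
Let $(u,v)$ leave $W\lhd Z$. If $u\in W$, it leaves $W$. If $v\in W'$, its conjugate leaves $W$. Otherwise it avoids $\supp W$ and leaves $Z$.
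\end{proof}

\para{Closures.} Let $W$ and $\Sigma$ be disjoint vertex sets in a digraph. Among the sets that contain $W$ and avoid $\Sigma$, there is by submodularity a unique largest one with the fewest outgoing arcs. We denote it by $\cl(W,\Sigma)$. Submodularity also shows that $\cl(W,\Sigma)$ is monotone in $W$.

\para{Path matrices.} For a digraph $G$, let $X$ be the matrix indexed by arcs in which $X[a,b]$ is a separate indeterminate if the head of $a$ is the tail of $b$, and is $0$ otherwise. The \emph{path matrix} of $G$ is $\Gamma=(1-tX)^{-1}$, where $t$ is a further indeterminate. We use the following standard fact (see~\cite{Fomin,STD}).
\begin{quote}
For arc sets $A$ and $B$, the rank of $\Gamma[A,B]$ is the maximum number of arc-disjoint trails that start with an arc of $A$ and end with an arc of $B$. The same holds for $t=1$.
\end{quote}
By Menger's theorem, this number is also the minimum number of arcs meeting all such trails.

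We replace the nonzero entries of $X$ by random elements of a finite field $\F$, whose size is a sufficiently large power of $|I|$. By the Schwartz--Zippel lemma, this preserves any polynomial number of ranks specified in advance, with high probability. Likewise, multiplying by a random matrix with $2k+1$ columns preserves ranks that are at most $2k+1$. Every construction below uses fresh random elements.

\section{Gates and containers}\label{sec:tools}

\subsection{Gates for closures}

A \emph{gate} on a digraph is a family $(g_v)$ of polynomials over $\F$, one for each vertex. It \emph{defines} the set $\{v:g_v(\alpha)=0\}$ at the point $\alpha$. Our algorithm computes gates, but the points occur only in the analysis.

\begin{lemma}\label{lem:gate}
Let polynomials of degree at most $c$ be attached to vertices of a digraph $G$, possibly several to one vertex. Let $\Sigma(\alpha)$ be the set of vertices with an attached polynomial that is nonzero at $\alpha$. In randomized polynomial time we can construct a gate of degree at most $c+1$, using $2k+1$ new variables, with the following property. Fix $\alpha$ and a set $W$ disjoint from $\Sigma(\alpha)$ such that at most $2k$ arcs leave $R=\cl(W,\Sigma(\alpha))$. Then, with high probability, $\alpha$ extends to a point at which the gate defines $R$.
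\end{lemma}
\begin{proof}
For each polynomial $s$ attached to a vertex $u$, add $2k+1$ parallel \emph{sink arcs} from $u$ to a new vertex. Give each such arc $b$ the polynomial $s_b=s$ and a random vector $\omega_b\in\F^{2k+1}$. For each vertex $v$ of $G$, add an arc $e_v$ from a new vertex to $v$. With $\Gamma$ the path matrix at $t=1$, put
\[
\varphi_a=\sum_{b\text{ a sink arc}}\Gamma[a,b]\,s_b\,\omega_b,\qquad g_v=\langle\varphi_{e_v},\zeta\rangle,
\]
where $\zeta$ is a vector of new variables. Call a sink arc $b$ active if $s_b(\alpha)\ne0$, and let $C$ be the set of arcs of $G$ leaving $R$.

Let $M$ be a set of at most $2k$ arcs that meets all trails from $C$ to the active sink arcs. It cannot contain a whole bundle of sink arcs, so its arcs in $G$ separate $R$ from $\Sigma(\alpha)$. Hence it has at least $|C|$ arcs in $G$. It follows that the vectors $\varphi_a(\alpha)$, $a\in C$, are independent.

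If $v\in R$, then $C$ meets all trails from $C\cup\{e_v\}$ to the active sink arcs, so $\varphi_{e_v}(\alpha)$ lies in the span of these vectors. If $v\notin R$, then no set $M$ of $|C|$ arcs meets all those trails. Indeed, such an $M$ would lie in $G$, and the vertices that cannot reach $\Sigma(\alpha)$ in $G-M$ would form a superset of $R\cup\{v\}$ with at most $|C|$ outgoing arcs. So $\varphi_{e_v}(\alpha)$ lies outside the span.

Since $|\F|>|V(G)|$, we can choose $\zeta$ orthogonal to the span and to no $\varphi_{e_v}(\alpha)$ with $v\notin R$.
\end{proof}

\subsection{Containers for greedy bases}

Let $\mathcal O$ be the ring of rational functions in $t$ over $\F$ that have no pole at $0$. A finite ordered family of vectors over $\mathcal O$ generates a free module $\Lambda$. Its \emph{greedy basis} consists of the vectors whose image in $\Lambda/t\Lambda$ is not spanned by the images of earlier vectors.

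By Nakayama's lemma, the greedy basis is a basis of $\Lambda$. Its size is therefore the rank of the family over $\F(t)$. It contains no vector of $t\Lambda$. To compute it in polynomial time, find some basis of $\Lambda$ by Gaussian elimination with pivots of least order in $t$, express all vectors in that basis, and reduce modulo $t$.

\begin{lemma}\label{lem:container}
Let $N\ge k$. Let $(\theta_e)$ be a finite ordered family of vectors with $2k+1$ entries. Suppose each entry is a polynomial over $\F[t]$ of degree $O(1)$ in $O(N)$ variables $\alpha$, and of degree at most $1$ in $M$ further variables $\beta$. For a point $\xi=(\alpha,\beta)$ over $\F$, let $B(\xi)$ be the index set of the greedy basis of $(\theta_e(\xi))$. For every $1\le y\le k+1$ there is
\[
\rho=\frac{M+y}{y}\Bigl(\frac{3N}{y}\Bigr)^{O(1)}
\]
such that the following can be computed in time polynomial in $\rho^y$ and the input size:
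\begin{enumerate}
\item[(a)] at most $y\rho^y$ sets of size less than $y$, which include every $B(\xi)$ of size less than $y$;
\item[(b)] at most $y\rho^y$ sets of size at most $y(1+\rho)$, such that every $B(\xi)$ is contained in one of them.
\end{enumerate}
For $y=1$, the list in \textup{(b)} consists of one set.
\end{lemma}
\begin{proof}
For a set $A$ of $j\le y$ indices, let $\theta_A=\bigwedge_{e\in A}\theta_e$. List its coefficients with respect to $\alpha$ and $\beta$ as a vector over $\mathcal O$. For a suitable $\rho$ of the stated form, this vector has length at most
\[
\binom{2k+1}{j}\binom{M+j}{j}\binom{O(N)+O(j)}{O(j)}\le\rho^y .
\]
Put $\mathcal F_0=\{\emptyset\}$. Given $\mathcal F_{j-1}$, order the candidates $A\cup\{e\}$, with $A\in\mathcal F_{j-1}$ and $e\notin A$, lexicographically. Let $\mathcal F_j$ index the greedy basis of their coefficient vectors. Then $|\mathcal F_j|\le\rho^y$.

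\begin{claim}
For every $\xi$ and $j\le y$, every $j$-subset $A$ of $B(\xi)$ belongs to $\mathcal F_j$.
\end{claim}
\begin{proof}
By induction, $A$ is a candidate. Define a map on the module generated by the candidates as follows. Evaluate at $\xi$, expand the result in the wedge products of the basis $B(\xi)$, take the coefficient of $\theta_A(\xi)$, and reduce it modulo $t$. This map is linear, sends $\theta_A$ to $1$, and vanishes on $t$ times the module.

Modulo $t$, each $\theta_e(\xi)$ is a combination of basis vectors with indices at most $e$. So if the map is nonzero on a candidate, then the $i$-th smallest index of that candidate is at least the $i$-th smallest index of $A$, for every $i$. Hence the map vanishes on all candidates before $A$, and $A$ is selected.
\end{proof}

For (a), output $\mathcal F_0\cup\dots\cup\mathcal F_{y-1}$. For (b), let $\deg A$ be the number of members of $\mathcal F_y$ containing $A$. Call $e\notin A$ \emph{heavy} for $A$ if $\deg(A\cup\{e\})\ge(\deg A)/\rho>0$. By double counting, at most $y\rho$ indices are heavy for $A$. For each set $A$ from (a), output $A$ together with its heavy indices.

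Let $B=B(\xi)$. If $|B|<y$, take $A=B$. Otherwise, by the claim, every subset of $B$ of size at most $y$ has positive degree. Start from $A=\emptyset$, and add an element of $B\setminus A$ that is not heavy as long as there is one. After $y$ steps we would have $\deg A<\rho^y/\rho^y=1$. So the process stops earlier, and the set output for the final $A$ contains $B$.
\end{proof}

\section{Algorithm for \ssm}\label{sec:algo}

By Lemma~\ref{lem:sets}, a set $U=U'$ of arcs is good if and only if some feasible set of cost at most $k$ pays only for pairs in $U$. We call such a set a \emph{witness}. A \emph{reference} is a regular set $Y$ with $\supp Y=V$.

\subsection{Finding a reference}

\begin{lemma}\label{lem:reference}
Let $U$ be good with witness $Z$, and let $|U|\le rk$, where $r\ge2$. Let $1\le y\le k$ and $w=rk/y$. Given $U$, in time $w^{O(y)}|I|^{O(1)}$ we can sample a reference $Y$ such that, with probability at least $1/2$, only $O(k\log w)$ arcs from $Y$ to $Y'$ have both endpoints in $\supp Z$.
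\end{lemma}
\begin{proof}
The vertices that share a strong component of $D-U$ with their conjugates lie outside $\supp Z$. We delete them, and at the end we extend $Y$ to them arbitrarily. Lemma~\ref{lem:sets}, applied with all singletons, now gives a reference $Y_0$ that no arc of $D-U$ leaves.

Call the endpoints of the remaining arcs of $U$ \emph{terminals}, and regard them as the literals of $\nu\le2rk$ Boolean variables. Write $u\Rightarrow v$ if $D-U$ has a path from $u$ to $v$. Suppose that an assignment respects these implications. Then the set $W$ reachable in $D-U$ from the true terminals is regular, since paths from $u_1$ to $v$ and from $u_2$ to $v'$ give $u_1\Rightarrow u_2'$. The reference $W\lhd Y_0$ extends the assignment, and only arcs of $U$ leave it. So it suffices to assign the terminals.

\para{The linear program.} We solve the Sherali--Adams relaxation. For each set of at most $y+2$ variables, it has a distribution on the assignments that respect the implications within that set. These distributions have consistent marginals, which we denote by $\mu$. The objective is to minimize $\sum_ex_e$, where $x_e=\mu(u\wedge v')$ for $e=(u,v)\in U$. The program is feasible because of $Y_0$.

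Overwriting the variables in $\supp Z$ by their values in $Z$ gives another feasible solution. In it, an arc meeting $\supp Z$ has value $0$ unless $Z$ pays for its pair, and all other arcs keep their values. By optimality,
\begin{equation}\label{eq:local}
\sum_{e\text{ meets }\supp Z}x_e\le2k .
\end{equation}

\para{Conditioning.} Choose $j\in\{0,\dots,y-1\}$ uniformly, choose $j$ variables independently and uniformly, sample their values from $\mu$, and condition on them. Call the result $\tilde\mu$. For a terminal $u$, let $\kappa_u$ be the number of variables whose covariance with $u$ under $\tilde\mu$ is at least $1/32$ in absolute value.

Conditioning on a variable $z$ lowers the expected variance of $u$ by at least $4\operatorname{Cov}(u,z)^2$. The total decrease over $y$ steps is at most $1/4$. Hence $\mathbb E\kappa_u\le64\nu/y=O(w)$.

\para{Rounding.} Choose $\tau_0\in[\frac18,\frac14]$ and $\tau\in[0,\frac1{32}]$ uniformly. For each variable choose a literal $z$ with $\tilde\mu(z)\ge1/2$, called its \emph{centre}. Put
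\[
B_0=\{u:\tilde\mu(u')\le\tau_0\},\qquad B_z=\{u:\tilde\mu(z\wedge u')\le\tau\}.
\]
These sets are regular and closed under $\Rightarrow$, and $z\in B_z$. Compose them, giving priority first to $B_0$ and then to the sets $B_z$ in random order. The result assigns all variables, and it respects the implications by Observation~\ref{obs:comp}.

Suppose that $e=(u,v)\in U$ has $u$ true and $v$ false. After possibly replacing $e$ by $e'$, the first of our sets that meets $\{u,v,u',v'\}$ contains $u$ but not $v$. Put $\tilde x_e=\tilde\mu(u\wedge v')$. This first set is $B_0$ with probability at most $8\tilde x_e$.

If it is $B_z$, then $\tilde\mu(u')>1/8$ and $\tilde\mu(z\wedge u')\le1/32$, so $\operatorname{Cov}(u,z)\ge1/32$. Sort the at most $\kappa_u$ centres with this covariance by increasing $\tilde\mu(z\wedge u')$. For the $i$-th of them to give the first set, $\tau$ must fall in an interval of length at most $\tilde x_e$. This centre must also precede the $i-1$ earlier ones in the random order. The probability of this is at most $32\tilde x_e/i$.

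The total is $O(\tilde x_e(1+\ln(1+\kappa_u)))$. We have $\mathbb E\tilde x_e=x_e$ and $\ln(1+\kappa_u)\le2\ln w+\kappa_u/w^2$. So $e$ is violated with probability $O(x_e\log w+1/w)$. Now sum over the arcs of $U$ inside $\supp Z$, use \eqref{eq:local} and $|U|/w\le k$, and apply Markov's inequality.
\end{proof}

\subsection{A gate for an optimal solution}

Until the end of Section~\ref{sec:capture} we fix a reference $Y$ and an integer $N\ge k$. We say that they are \emph{suitable} if, for some feasible $Z_0$ of cost at most $k$, at most $N-k$ arcs from $Y$ to $Y'$ have both endpoints in $\supp Z_0$. Our constructions do not use suitability, but their analysis assumes it.

\para{Making the crossing arcs undeletable.} Consider a pair whose arcs $(u,v)$ and $(v',u')$ cross between $Y$ and $Y'$. Add a vertex $z$ on the side of $u$, and its conjugate $z'$ on the other side. Replace the pair by the pair $(u,z),(z',u')$ and by two conjugate \emph{hard} arcs $(z,v),(v',z')$. A hard arc is a bundle of $2k+1$ parallel arcs, and all other arcs are \emph{soft}.

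Call the new graph $\hat D$. We continue to write $V$ for its vertex set and $Y$ for the enlarged reference. The soft pairs of $\hat D$ correspond to the pairs of $D$, and each has one arc inside $Y$ and one inside $Y'$. If no hard arc leaves a set in $\hat D$, then its restriction to $D$ pays only for pairs corresponding to those that the set itself pays for.

Let $\Sigma$ be the set of tails of hard arcs from $Y$ to $Y'$. Let $\mathcal Z$ be the class of feasible sets in $\hat D$ that no hard arc leaves and that have at most $N$ vertices in $\Sigma$.

Extend $Z_0$ by including $z$ if $u,v\in Z_0$, and $z'$ if $u'\in Z_0$ or $v'\in Z_0$. This keeps its cost, and no hard arc leaves it. A pair crossing from $Y$ to $Y'$ contributes at most one vertex to $Z_0\cap\Sigma$, and it does so only if it is paid for or lies inside $\supp Z_0$. Hence the extension belongs to $\mathcal Z$.

Choose $Z\in\mathcal Z$ of minimum cost, subject to this of maximum support, and subject to this with $|Z\cap Y|$ maximum. Then $c(Z)\le k$. Put
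\[
P=Z\cap Y,\qquad Q=Z\cap Y',\qquad H=V\setminus\supp Z .
\]
For $W$ contained in $Y$ or in $Y'$, let $f(W)$ count the soft arcs leaving $W$. Let $e(\cdot,\cdot)$ count the soft arcs from one set to another. Representing each pair by its arc in $Y$, or by its arc in $Y'$, gives
\begin{equation}\label{eq:cost}
c(Z)=f(P)+e(H,Q')=f(Q)+e(H,P').
\end{equation}
The same identities hold for every member of $\mathcal Z$.

\begin{lemma}\label{lem:zplus}
There is a set $Q^+$ with $Q\subseteq Q^+\subseteq Q\cup P'$ such that:
\begin{enumerate}
\item[(a)] no hard arc leaves $Z^+=P\cup Q^+$;
\item[(b)] $f(Q^+)\le f(W)$ whenever $Q\subseteq W\subseteq Q^+$;
\item[(c)] from $\hat D$, $Y$ and $N$ we can construct a gate $(\gamma_v)$ of degree at most $3$ in $O(N)$ variables that, with high probability, defines $Z^+$ at some point.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $P$ equals $W=\cl(P,\Sigma\setminus P)$, taken in $\hat D[Y]$. A hard arc with its tail in $W$ has its tail in $P$, so its head $v$ lies in $Q$. Then $v'\in\Sigma\setminus P$, so $v\notin W'$. A hard arc with its tail in $Q$ has its head in $P\subseteq W$. Thus $W\lhd Z\in\mathcal Z$. By \eqref{eq:cost}, its cost is at most $f(W)+e(H,Q')\le c(Z)$. The choice of $Z$ gives $W=P$.

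Let $A\subseteq P$ be the set of heads of the hard arcs with tail in $Q$. Let $P_0=\cl(A,\Sigma\setminus P)$ in $\hat D[Y]$. By monotonicity, $P_0\subseteq P$. Let $\Sigma_0\subseteq Y'$ be the set of tails of the hard arcs whose head lies in $Y\setminus P_0$. It is disjoint from $Q$. Define
\[
Q^+=\cl(Q,\Sigma_0)\quad\text{in }\hat D[Y'].
\]
Properties (a) and (b) are immediate.

We next prove $Q^+\subseteq Q\cup P'$. Every vertex of $A'$ has a hard arc to $Q'$, which is disjoint from $P_0$. So $A'\subseteq\Sigma_0$. Therefore $P_0\setminus(Q^+)'$ contains $A$, and $f(P_0\setminus(Q^+)')\ge f(P_0)$. Put $B=Y'\setminus P_0'$. By skew-symmetry, this inequality says $f(B\cup Q^+)\ge f(B)$. By submodularity, the set $W=B\cap Q^+$ satisfies
\[
f(W)\le f(Q^+)\le f(Q).
\]
Also $Q\subseteq W$. Hard arcs with tail in $W$ end in $P_0$, which is disjoint from $W'$. Hard arcs with tail in $P$ end in $Q\subseteq W$. So $W\lhd Z=W\cup(P\setminus W')$ belongs to $\mathcal Z$. By \eqref{eq:cost}, it costs at most $c(Z)$. Since the support of $Z$ is maximum, $W\subseteq Q\cup P'$. Finally, $Q^+\setminus W\subseteq P_0'\subseteq P'$.

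For (c), give the vertices $u\in\Sigma$ distinct labels $x_u\in\F$, and attach to $u$ the linear form $\sum_{i=0}^N\alpha_ix_u^i$. Since $|P\cap\Sigma|\le N$, there is an $\alpha$ at which these forms vanish exactly on $P\cap\Sigma$. Two applications of Lemma~\ref{lem:gate} to $\hat D[Y]$ give gates for $P$ and $P_0$. For each hard arc from $Y'$ to $Y$, attach to its tail the polynomial of its head in the gate for $P_0$. A third application, to $\hat D[Y']$, gives a gate for $Q^+$. Each of the three closures has at most $k$ outgoing soft arcs. Let $\gamma$ be the gate for $P$ on $Y$ and the gate for $Q^+$ on $Y'$.
\end{proof}

\subsection{Capturing the solution}\label{sec:capture}

The set $Z^+$ need not be regular. We call the arcs leaving it \emph{exits}. They are soft, and there are $f(P)+f(Q^+)\le2k$ of them. For a set $K=K'$ of soft arcs, let $\eta(K)$ be the number of exits outside $K$.

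\begin{lemma}\label{lem:capture}
If $\eta(K)=0$, then $Z$ pays only for pairs in $K$. Moreover, given $K$, we can construct in randomized polynomial time vectors $\theta_e$ as in Lemma~\ref{lem:container}, indexed by the arcs of $\hat D-K$ and with $M\le2|K|$, with the following property. With high probability there is a point $\xi$ such that $B(\xi)$ consists of exits and $|B(\xi)|\ge\eta(K)/3$.
\end{lemma}
\begin{proof}
Let $G=\hat D-K$, and call the endpoints of arcs of $K$ \emph{terminals}. Put $q=2d$. For each $J\in\T$, list $J\cup J'$ as $v_1^J,\dots,v_q^J$, with repetitions if necessary. Each list meets $Z\subseteq Z^+$.

Let $S_{q+1}$ be the set of terminals in $Z^+$. Write $R_i=\cl(S_i,V\setminus Z^+)$, taken in $G$. For $i=q,\dots,1$, define
\[
S_i=S_{i+1}\cup\bigl\{v_i^J:\ J\in\T,\ \ v_j^J\notin Z^+\text{ for all }j<i,\ \ v_j^J\notin R_{i+1}\text{ for all }j>i\bigr\}.
\]
We show by downward induction that $S_i\subseteq Z^+$, and that $R_i$ meets every list whose first vertex in $Z^+$ is at a position at least $i$. If that position is larger than $i$, the list meets $R_{i+1}\subseteq R_i$ at a position after $i$, and contributes nothing to $S_i$. If it is smaller than $i$, the list again contributes nothing. If it equals $i$, then $v_i^J\in Z^+$, and either the list meets $R_{i+1}$ or $v_i^J$ is put into $S_i$.

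Thus $R=R_1\subseteq Z^+$ meets every list, and it contains exactly those terminals that lie in $Z^+$. Let $\lambda$ be the number of arcs of $G$ leaving $R$. Then $\lambda\le\eta(K)\le2k$, so these arcs are soft. Let $s$ be the number of pairs outside $K$ that $Z$ pays for.

\begin{claim}\label{cl:s}
$s\le\lambda$.
\end{claim}
\begin{proof}
The set $\tilde R=R\setminus(R\cap Y)'$ is regular and has the same support as $R$, so it is feasible. Since $Q\subseteq Q^+\subseteq Q\cup P'$, it contains the same terminals as $Z$. Hence $\tilde R$ and $Z$ pay for the same pairs in $K$.

Let an arc $(u,v)$ of $G$ leave $\tilde R$ but not $R$. Then $v\in Y'$ and $v'\in R\cap Y\subseteq P$, so $v\notin Z$. If $u\in Y$, this would be a hard arc leaving $Z$. So $u\in Y'$. Then $u\in\tilde R$ gives $u'\notin R$, and the conjugate arc $(v',u')$ leaves $R$.

It follows that $\tilde R$ pays for at most $\lambda$ pairs outside $K$, all of them soft. Since $\tilde R\cap Y\subseteq P$, we have $\tilde R\in\mathcal Z$. Therefore $c(Z)\le c(\tilde R)\le c(Z)-s+\lambda$.
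\end{proof}

This proves the first assertion of the lemma.

\begin{claim}
$\eta(K)\le3\lambda$.
\end{claim}
\begin{proof}
At most $s$ exits outside $K$ start in $P$. To count those starting in $Q^+$, let $W=Q\cup(R\cap Y')$. Then $f(Q^+)\le f(W)$ by Lemma~\ref{lem:zplus}(b). An arc of $K$ leaving $W$ ends at a terminal outside $R$, so it also leaves $Q^+$. A soft arc outside $K$ that leaves $W$ leaves $Q$ or $R$, so there are at most $s+\lambda$ such arcs. Hence at most $s+\lambda$ exits outside $K$ start in $Q^+$. Now use Claim~\ref{cl:s}.
\end{proof}

It remains to construct the vectors. Attach $\gamma_v$ to each vertex $v$ of $G$, and apply Lemma~\ref{lem:gate} $q$ times to obtain gates $g^{(i)}$ for $R_2,\dots,R_{q+1}$. Next we attach \emph{source polynomials}. Each terminal $v$ gets a new variable $\beta_v$. For each $J$ and $i$, the vertex $v_i^J$ gets
\[
\prod_{j<i}\gamma_{v_j^J}\ \prod_{j>i}g^{(i+1)}_{v_j^J}.
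\]
Let $\xi$ be a point at which all these gates define their sets, with $\beta_v=1$ for $v\in Z^+$ and $\beta_v=0$ otherwise. The vertices with a source polynomial that is nonzero at $\xi$ are exactly those of $S_1$.

For each source polynomial, add $2k+1$ parallel \emph{source arcs} from a new vertex to the vertex it is attached to. Give each such arc $a$ that polynomial $s_a$ and a random vector $\omega_a\in\F^{2k+1}$. Let $\Gamma=(1-tX)^{-1}$ be the path matrix of this graph. The polynomial $\Delta=\det(1-tX)$ is a unit of $\mathcal O$. Put
\[
b_e=\Delta\sum_{a\text{ a source arc}}s_a\,\Gamma[a,e]\,\omega_a,
\qquad
\theta_e=\gamma_v\,b_e\quad\text{for each arc $e=(u,v)$ of }G .
\]
These vectors have the form required by Lemma~\ref{lem:container}. With high probability, the rank of $(\theta_e(\xi))$ is the maximum number of arc-disjoint paths in $G$ from $S_1$ to $V\setminus Z^+$, which is $\lambda$. So $|B(\xi)|=\lambda\ge\eta(K)/3$.

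Finally, let $\Lambda$ be the module generated by the vectors $\theta_e(\xi)$, and let $e=(u,v)$ be an arc of $G$ that is not an exit. If $v\in Z^+$, then $\theta_e(\xi)=0$. Otherwise $u\notin Z^+$. The identity $\Gamma=1+t\Gamma X$ gives
\[
b_e=t\sum_{a\text{ enters }u}X[a,e]\,b_a .
\]
If $a$ is a source arc, then $b_a(\xi)=0$, because $u\notin S_1$. If not, then $b_a(\xi)=\theta_a(\xi)/\gamma_u(\xi)\in\Lambda$, because $\gamma_u(\xi)$ is a nonzero element of $\F$. Hence $\theta_e(\xi)\in t\Lambda$ and $e\notin B(\xi)$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $N=Lk$ with $L\ge2$. In time $2^{O(k/L)+\polylog(kL)}|I|^{O(1)}$ we can list at most $2^{O(k/L)+\polylog(kL)}$ sets of at most $kL^{O(\log L)}$ arcs of $D$. If $Y$ and $N$ are suitable, then with high probability one of these sets is good.
\end{lemma}
\begin{proof}
Start with $K=\emptyset$, and proceed in phases $p=0,1,\dots$ while $\eta_p=2k(2/3)^p$ is at least $1$. In each phase, construct the vectors of Lemma~\ref{lem:capture} and branch over a list from Lemma~\ref{lem:container}. In each branch, add the soft arcs of the chosen set and their conjugates to $K$.

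Along a branch whose sets always contain $B(\xi)$, we have $\eta(K)\le\eta_p$ at the start of phase $p$. At the end $\eta(K)=0$, so $K$ corresponds to a good set in $D$. It remains to choose the lists.

\emph{Early phases.} While $\eta_p>k/L^2$, use list (b) with $y=\lceil k/L^2\rceil$. There are $O(\log L)$ such phases. We have $N/y\le L^3$, and $\rho$ is linear in $M+y$. So each phase multiplies $|K|+y$ by at most $L^{O(1)}$. Hence $|K|\le yL^{O(\log L)}$ and $\log\rho=O(\log^2L)$ throughout.

\emph{Late phases.} Afterwards, use list (a) with $y=\lfloor\eta_p\rfloor+1$. This is valid because $|B(\xi)|\le\eta(K)\le\eta_p$. These phases add $O(k)$ arcs in total. In the $i$-th of them $\eta_p=\Theta((2/3)^ik/L^2)$, so $\log\rho=O(\log^2L+i)$.

Summing $\log(y\rho^y)$ over all phases gives $O(k\log^3L/L^2)+\polylog(kL)$. This bounds the logarithm of the number of branches, and gives the running time.
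\end{proof}

\subsection{From good sets to formulas}

\begin{lemma}\label{lem:sat}
Given $U=U'$, we can construct in polynomial time a formula with $O(|U|)$ variables and width at most $\max\{3,2d\}$ that is satisfiable if and only if $U$ is good.
\end{lemma}
\begin{proof}
Call the endpoints of arcs of $U$ terminals, and introduce a variable $x_u$ for each terminal $u$. Let $\tau(v)$ be the set of terminals reachable from $v$ in $D-U$. Call $v$ \emph{safe} if it does not reach $v'$ in $D-U$. We impose the following constraints.
\begin{enumerate}
\item $\neg x_u\vee\neg x_{u'}$, and $x_u\to x_w$ for all $w\in\tau(u)$.
\item For each $J\in\T$, the disjunction over all safe $v\in J\cup J'$ of $\bigwedge_{w\in\tau(v)}x_w$. By distributivity, this is a conjunction of at most $(2|U|+1)^{2d}$ clauses of width at most $2d$.
\item At most $k$ pairs in $U$ contain an arc $(u,v)$ with $x_u\wedge\neg x_v$. An adder circuit expresses this with $O(|U|)$ new variables and clauses of width $3$.
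\end{enumerate}
A witness $Z$ gives a satisfying assignment, with $x_u$ true exactly when $u\in Z$.

Conversely, take a satisfying assignment. By the first constraints, the set reachable in $D-U$ from the true terminals is regular. So is the set reachable from any safe vertex $v$ for which all of $\tau(v)$ is true. Compose all these sets, giving priority to the first. The result is feasible, and its terminals are exactly the true ones. By Observation~\ref{obs:comp}, only arcs of $U$ leave it. Its cost is therefore at most $k$.
\end{proof}

\para{Description of the algorithm.} If $|I|\ge(4d)^k$, the algorithm of~\cite{RS} runs in polynomial time, and we output a trivial formula with the same answer. So assume $\log|I|=O(k)$. We run the following procedure, starting with $U=E$.
\begin{enumerate}
\item If $|U|\le rk$, output the formula of Lemma~\ref{lem:sat}.
\item Otherwise, let $\bar r=|U|/k$. Sample $Y$ by Lemma~\ref{lem:reference} with $y=\lceil k/\log^2\bar r\rceil$. Apply Lemma~\ref{lem:shrink} with $L=\lceil C\log\bar r\rceil$, for a sufficiently large constant $C$, and recurse on every listed set.
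\end{enumerate}

\para{Running time.} In Step 2 we have $w\le\bar r\log^2\bar r$ and $L=O(k)$. So the step takes time $2^{O(k/\log\bar r)+\polylog k}|I|^{O(1)}$ and creates at most $2^{O(k/\log\bar r)+\polylog k}$ branches. For $r_0$ large enough, each new set has size at most $kL^{O(\log L)}\le k\sqrt{\bar r}$. Thus $\log\bar r$ at least halves at each level. The recursion has depth $O(\log k)$, and the values $1/\log\bar r$ along any branch sum to at most $2/\log r$. This gives the bound in Theorem~\ref{thm:main}.

\para{Correctness.} A satisfiable formula certifies a \textsc{Yes} instance, by Lemma~\ref{lem:sat}. In a \textsc{Yes} instance, $E$ is good. If $U$ is good in Step 2, then $Y$ and $N=Lk$ are suitable with probability at least $1/2$. So some listed set is good with probability at least $1/3$. Hence a satisfiable formula is output with probability at least $k^{-O(1)}$. Repeating the procedure $k^{O(1)}$ times completes the proof of Theorem~\ref{thm:main}.\qed

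\section{Applications}\label{sec:apps}

\subsection{Subexponential algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
By the sparsification lemma~\cite{IPZ}, (S1) implies that CNF formulas of any fixed width can be solved in time $O(2^{\delta n}|\Phi|^{O(1)})$, for every $\delta>0$. In Theorem~\ref{thm:main}, choose a constant $r$ so that the term $O(k/\log r)$ is at most $\varepsilon k/3$. Then choose $\delta$ so that $\delta n\le\varepsilon k/3$ for all the listed formulas.

Given (S2), take $r=\max\{r_0,(\log k)^{1/4}\}$. The list then has $2^{O(k/\log\log k)}$ formulas, and each is solved in time $2^{O(k\log\log k/(\log k)^{1/4})}|I|^{O(1)}$.
\end{proof}

The reductions in~\cite{RS} run in polynomial time and preserve the parameter. They lead to $d=3$ for the backdoor problem below, and to $d=1$ for the others.

\begin{corollary}\label{cor:apps}
The bounds of Theorem~\ref{thm:subexp} hold for \textsc{Almost 2-SAT}, \textsc{Odd Cycle Transversal}, \textsc{Edge Bipartization}, \textsc{Vertex Cover} parameterized above a maximum matching, and \textsc{Deletion $q$-Horn Backdoor Set Detection}.
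\end{corollary}

\subsection{A quasipolynomial kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
As before, we may assume $\log|I|=O(k)$. Apply Lemma~\ref{lem:reference} with $U=E$ and $y=1$. In a \textsc{Yes} instance, the resulting $Y$ is suitable for some fixed $N=O(k^2)$ with probability at least $1/2$.

Run the $O(\log k)$ phases of Lemma~\ref{lem:shrink}, always using list (b) with $y=1$. There is no branching. Each phase takes polynomial time, because $M$ is at most the number of vertices, and it multiplies $|K|+1$ by at most $k^{O(1)}$. We obtain a set of $2^{O(\log^2k)}$ arcs that is good with constant probability. The union of a constant number of independent trials is good with probability at least $2/3$.

Lemma~\ref{lem:sat} turns this union into a formula with $2^{O(\log^2k)}$ distinct clauses. Since \ssm{} is NP-hard, the formula can be translated back with polynomial growth.
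\end{proof}

\subsection{A faster linear time algorithm}

We use the following properties of the algorithm in~\cite[Section~4]{RS}. It works in rounds. A round picks a violated set $J\in\T$, and tries each of the $2d$ vertices $v\in J\cup J'$, starting from $L=\{v\}$. It then explores a binary tree. Each branching either deletes a pair $\{a,a'\}$ or adds the head of $a$ to $L$, and a reduction rule may delete further pairs.

Let $\lambda$ be the size of a minimum cut from $L$ to $L'$. Initially $\lambda\ge1$. Each branch lowers $2k-\lambda$ by at least one, and the reduction rule does not raise it. When $\lambda=0$, the round is complete, and the algorithm recurses on the remaining graph and budget. Each node takes time $k^{O(1)}|I|$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $v$. A completed leaf at which $j$ pairs have been deleted has $j\ge1$ and depth at most $2j-1$. By Kraft's inequality, the sum of $2^{1-2j}$ over the completed leaves is at most $1$.

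Suppose that two such leaves have $j=1$. They are the two children of the only branching. The first deletes $\{a,a'\}$. The second adds the head of $a$ to $L$, and deletes some pair $\{e,e'\}$. We claim that the first can be discarded.

Let $W$ be the set reachable from $L$ in $D-\{e,e'\}$ at the second leaf. It is regular and contains the head of $a$. If the first leaf is a \textsc{Yes} instance, then some feasible $Z$ pays for at most $k-1$ pairs other than $\{a,a'\}$. By Observation~\ref{obs:comp}, the feasible set $W\lhd Z$ pays for at most $k-1$ pairs other than $\{e,e'\}$. So the second leaf is a \textsc{Yes} instance too.

After discarding, at most one leaf has $j=1$. Since $b\ge4$, a leaf with $j\ge2$ satisfies $b^{-j}\le(8/b^2)2^{1-2j}$. Hence
\[
\sum_{\text{leaves}}b^{-j}\le\max\Bigl\{\frac1b+\frac4{b^2},\ \frac8{b^2}\Bigr\}=\frac1b+\frac4{b^2}=\frac1{2d}.
\]
A round has $2d$ such trees and $O(4^k)$ nodes in all. By induction on $k$, the algorithm visits $O((k+1)b^k)$ nodes.
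\end{proof}

For $d=3$, this lowers the base from $12$ to less than $8.75$.

\section{Conclusions}

We have reduced \ssm{} to subexponentially many bounded-width formulas with $O(k)$ variables each. Consequently, for randomized algorithms, the problem can be solved in time $2^{\varepsilon k}|I|^{O(1)}$ for every $\varepsilon>0$ if and only if $3$-SAT can be solved in time $2^{\varepsilon n}$ for every $\varepsilon>0$.

The main question we leave open is whether time $2^{o(k)}|I|$ is possible. Our algorithm solves a linear program and inverts path matrices on the whole graph, and we do not know how to avoid this. It also remains open whether the reduction can be derandomized, and whether the kernel can be made polynomial.

\end{document}
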